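\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Area}{Area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Almost strict domination and a convex energy]{Almost strict domination and maximal surfaces via a convex renormalized energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sagman proved that a Fuchsian representation of a punctured surface group almost strictly dominates a reductive representation into the isometry group of a $\mathrm{CAT}(-1)$ Hadamard manifold exactly when the pair admits an equivariant tame spacelike maximal surface. We give a short proof, including the classification of these surfaces by twist parameters. Adding a Busemann function at each puncture turns the infinite energy harmonic maps involved into minimizers of a finite convex functional, after which only classical facts are needed. We also correct the classification in two exceptional cases.
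\end{abstract}
\maketitle

\section{Introduction}
The graph of a contracting map from the hyperbolic plane $(\HH,\sigma)$ to a Riemannian manifold $(X,\nu)$ is a spacelike surface in $(\HH\times X,\sigma\oplus(-\nu))$. When the map intertwines two representations of a surface group, one can ask for a best such graph, namely a maximal one. For punctured surfaces this problem was solved by Sagman \cite{S2}. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{On domination and AdS 3-manifolds}
A Fuchsian representation $\rho_1$ strictly dominates $\rho_2$ if some $(\rho_1,\rho_2)$-equivariant map has Lipschitz constant less than $1$. By work of Kulkarni--Raymond \cite{KR}, Salein \cite{Sa} and Kassel \cite{Ka}, such pairs of closed surface group representations into $\PSL(2,\R)$ describe the closed anti-de Sitter $3$-manifolds up to finite covers. See Gu\'eritaud--Kassel \cite{GK} for the non-compact case.

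Deroin--Tholozan \cite{DT} produced dominating pairs from pairs of harmonic maps with equal Hopf differentials. Tholozan \cite{T} showed that, on a closed surface, every dominating pair arises this way from exactly one conformal structure. He found it by minimizing the difference of the two energies over Teichm\"uller space.

\subsection{Recent work}
On a punctured surface, hyperbolic monodromy around a puncture forces every equivariant map to have infinite energy. Extending work of Lohkamp \cite{Lo} and Wolf \cite{Wo}, Sagman constructed harmonic maps in this setting in \cite{S1}. In \cite{S2} he used them to extend Tholozan's theorem, with the condition below in place of strict domination. We use the following notation throughout.
\begin{itemize}
\item $\Sigma$ is an oriented surface of finite type with $\chi(\Sigma)<0$ and punctures $p_1,\dots,p_n$. Its fundamental group is $\Gamma$, and $\zeta_j\in\Gamma$ is a positively oriented loop around $p_j$.
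\item $(X,\nu)$ is a Hadamard manifold of curvature at most $-1$, with isometry group $G$. The translation length of an isometry is denoted by $\ell(\cdot)$.
\item $\rho_1:\Gamma\to\PSL(2,\R)$ is Fuchsian, that is, the holonomy of a complete hyperbolic structure on $\Sigma$ with cusps or funnels. The convex hull of its limit set is $\tilde\CC\subset\HH$, and $\CC=\tilde\CC/\rho_1(\Gamma)$ is the convex core.
\item $\rho_2:\Gamma\to G$ is reductive. This means that it is irreducible (it fixes no point of $\partial_\infty X$) or that it preserves a geodesic.
\end{itemize}

\begin{defn}[\cite{S2}]\label{asd}
The representation $\rho_1$ \emph{almost strictly dominates} $\rho_2$ if $\ell(\rho_1(\zeta_j))=\ell(\rho_2(\zeta_j))$ for all $j$ and there is an \emph{optimal} map. This is an equivariant $1$-Lipschitz map $g:\tilde\CC\to X$ whose local Lipschitz constant is less than $1$ at every interior point, and which sends the axis of each hyperbolic $\rho_1(\zeta_j)$ isometrically onto that of $\rho_2(\zeta_j)$.
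\end{defn}

\subsection{Main theorem: maximal surfaces}
A hyperbolic metric $\mu$ on $\Sigma$ will always be complete and of finite area. Let $\rho:\Gamma\to G$ be a representation and put $\ell_j=\ell(\rho(\zeta_j))$. A \emph{twist parameter} is a vector $\theta\in\R^n$ with $\theta_j=0$ whenever $\ell_j=0$. A $\rho$-equivariant harmonic map $u:(\tilde\Sigma,\tilde\mu)\to X$ is \emph{tame} if its Hopf differential $\Phi(u)$ has poles of order at most two at the punctures. It \emph{has twist $\theta$} if, in addition, the residue at $p_j$ (the coefficient of $z^{-2}dz^2$ in a disk coordinate) is
\[
-(1-i\theta_j)^2\ell_j^2/16\pi^2\qquad\text{for every } j.
\]

An equivariant map $F=(h,f):(\tilde\Sigma,\tilde\mu)\to(\HH\times X,\sigma\oplus(-\nu))$ is a \emph{spacelike maximal immersion} if $h$ and $f$ are harmonic, $\Phi(h)=\Phi(f)$, and $h^*\sigma-f^*\nu$ is positive definite. We say that $F$ is tame, or has twist $\theta$, if this holds for $h$.

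A reductive $\rho$ that fixes a point $\xi\in\partial_\infty X$ preserves an \emph{oriented} geodesic. Indeed, if $\xi$ is not an endpoint of the given invariant geodesic, then $\rho$ fixes the projection of $\xi$ to it, and so fixes the geodesic through that point and $\xi$. Thus $\rho$ translates an oriented geodesic by a homomorphism $\tau:\Gamma\to\R$, and we call $\theta$ \emph{balanced} for $\rho$ if $\sum_j\theta_j\tau(\zeta_j)=0$. For irreducible $\rho$, every $\theta$ is declared balanced.

\begin{thma}
Let $\rho_1$ be Fuchsian and $\rho_2$ reductive. Then $\rho_1$ almost strictly dominates $\rho_2$ if and only if, for some hyperbolic metric $\mu$, there is a $\rho_1\times\rho_2$-equivariant tame spacelike maximal immersion of $(\tilde\Sigma,\tilde\mu)$. In that case these immersions are classified as follows.
\begin{enumerate}
\item There is one with twist $\theta$ if and only if $\theta$ is balanced for $\rho_2$.
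\item It is unique, together with $\mu$, up to isotopy of $\Sigma$ and, when $\rho_2$ is reducible, up to translating $f$ along an invariant oriented geodesic that contains its image.
\item A tame spacelike maximal immersion has twist $\theta$ for some $\theta$ if and only if $\Phi(h)$ has at most simple poles at the punctures with $\ell_j=0$.
\end{enumerate}
\end{thma}

\begin{remark}\label{provisos}
This is \cite[Theorem A and Proposition 2.10]{S2}, except that the classification is stated there without the balancing condition in (1) and the condition on poles in (3). Both conditions are vacuous if $\rho_2$ is irreducible and all $\ell_j>0$. The examples in Section \ref{examples} show that in general neither can be omitted.
\end{remark}

We keep the framework of \cite{T} and \cite{S2}: we minimize a difference of energies, and we bound it below by comparing $f$ with $g\circ h$. The simplification has two sources.

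The first is the choice of energy. Near a puncture, a harmonic map with $\theta_j\neq0$ drifts toward an endpoint of the axis. Sliding its far end back along the axis lowers its energy to first order. We compensate with a boundary term given by the Busemann function of that endpoint. The resulting functional is finite and convex, and the harmonic maps with twist $\theta$ are its minimizers. One convexity inequality then gives both their uniqueness and the derivative of the energy on Teichm\"uller space, for all twists and all types of monodromy. We need neither decay rates in the cusps nor continuous dependence of harmonic maps on the metric.

The second is a direct proof of properness. Applying Dirichlet's principle to a single annulus shows that the $\mu$-length of each simple closed geodesic is at most a constant times the functional. This replaces the arguments of \cite[Section 4.2]{S2}, which use Mumford compactness, the mapping class group and surgery on curves.

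No result of \cite{S1}, \cite{S2}, \cite{Lo} or \cite{Wo} is assumed, but several ideas are borrowed. Weinstein \cite{We} used Busemann functions to renormalize the energy of singular harmonic maps into rank one symmetric spaces. For $\theta=0$ our functional is essentially the modified energy of Daskalopoulos--Mese \cite{DM}, who also use its convexity. The quantitative form of convexity is that of Korevaar--Schoen \cite{KS}, and the exhaustion in Proposition \ref{exist} follows \cite{Lo,Wo,S1}. Section 4 adapts arguments of Schoen--Yau \cite{SY}, Sampson \cite{Sam} and Deroin--Tholozan \cite{DT}; versions of its conclusions appear in \cite{Wo,S1}. The uniqueness proof is a variant of Tholozan's.

\subsection{Outline}
\begin{itemize}
\item Section 2 lists the classical facts that we use.
\item Section 3 introduces the renormalized energy, finds its minimizers and differentiates its minimum.
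\item Section 4 shows that tame Fuchsian harmonic maps are diffeomorphisms, and compares them with other maps having the same Hopf differential.
\item Section 5 proves Theorem A and gives the two examples.
\end{itemize}
We assume $n\geq1$. For closed surfaces the proof is the same, with Labourie's existence theorem \cite{La} in place of Proposition \ref{exist}.

\section{Preliminaries}

\subsection{Teichm\"uller space}
Let $\mu$ be a hyperbolic metric. The \emph{cusps} are the disjoint punctured disks bounded by the horocycles of length $1$. The $\zeta_j$-invariant lift of the $j$th cusp has a conformal coordinate $z=x+iy$, $y\geq1$, in which $\zeta_j$ acts by $z\mapsto z+1$. This coordinate is unique up to a real translation. Removing $\{y>R\}$ from every cusp leaves a compact surface $\Sigma_R$. The symbol $\oint$ means integration over $x\in[0,1]$ at a fixed height $y$.

We use three standard facts about the Teichm\"uller space $\T$ of hyperbolic metrics; see \cite{FM,Hu}.
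\begin{itemize}
\item[(T1)] Near any point, $\T$ is parametrized by a smooth family of hyperbolic metrics that coincide on their cusps. (Vary Fenchel--Nielsen coordinates and identify the cusps isometrically.) The pairing $\int_\Sigma\langle\dot\mu,\Real\Phi\rangle_\mu\,dA_\mu$ identifies the cotangent space with the space of holomorphic quadratic differentials $\Phi$ having at most simple poles.
\item[(T2)] There are finitely many non-peripheral simple closed curves $\gamma$ whose geodesic lengths $\ell_\mu(\gamma)$ sum to a proper function on $\T$.
\item[(T3)] An embedded annulus in $(\Sigma,\mu)$ homotopic to such a curve $\gamma$ has modulus at most $\pi/\ell_\mu(\gamma)$, which is the modulus of the corresponding annular cover.
\end{itemize}

Choose a metric conformal to $\mu$ that equals $|dz|^2$ on the cusps, and let $\kappa$ be its curvature. Unless marked otherwise, norms, integrals and the Laplacian on $\Sigma$ refer to this metric. By Gauss--Bonnet, $\int_{\Sigma_R}\kappa=2\pi\chi(\Sigma)$.

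\subsection{Harmonic maps}
For an equivariant map $u$, write $e(u)=\frac12|du|^2$. The Hopf differential $\Phi(u)=\phi\,dz^2$ is the $(2,0)$-part of $u^*\nu$, so that
\[
4\phi=|u_x|^2-|u_y|^2-2i\langle u_x,u_y\rangle .
\]
It is holomorphic when $u$ is harmonic. Tameness means that $\phi$ is bounded in each cusp. Then $\phi$ has a limit $\phi_\infty$ as $y\to\infty$, we have $\oint\phi=\phi_\infty$ at every height, and the residue is $-\phi_\infty/4\pi^2$.

The following facts are local or concern compact domains. A general reference is \cite{SY2}.
\begin{itemize}
\item[(H1)] Given a smooth equivariant map over $\Sigma_R$, there is an equivariant harmonic map with the same boundary values and no greater energy \cite{Ha,Co}.
\item[(H2)] If $u$ is harmonic, then $|u_x|^2$ and $|u_y|^2$ are subharmonic in any conformal coordinate. Hence energy bounds give interior gradient bounds. A sequence of harmonic maps that has locally bounded energy and is bounded at one point subconverges smoothly on compact sets.
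\item[(H3)] Along a geodesic homotopy $u_s$, the length of the Jacobi field $du_s(\xi)$ is convex in $s$, for each tangent vector $\xi$. If this length is constant, then the field is parallel, and it is tangent to the geodesic whenever the geodesic is non-constant.
\item[(H4)] For $u$ harmonic, let $K=K(u)$ be the larger root of $t^2-e(u)t+|\Phi|^2$. Then $|\Phi|\leq K\leq e(u)\leq2K$, and $K>|\Phi|$ exactly where $u$ is an immersion. There $K$ is smooth and
\begin{equation}\label{bochner}
\Delta\log K\geq2\big(K-|\Phi|^2/K\big)+2\kappa,
\end{equation}
with equality only where the second fundamental form of the image vanishes. This combines the Bochner formula and the Gauss equation \cite[Lemmas 2.3 and 2.5]{DT}.
\item[(H5)] For a harmonic map $h$ to $\HH$, put $H=|\partial h|^2$ and $L=|\bar\partial h|^2$. Then $e(h)=H+L$, $|\Phi|^2=HL$, and the Jacobian is $J=H-L$. Unless $H\equiv0$, the zeros $p$ of $H$ are isolated and $\Delta\log H=2J+2\kappa+4\pi\sum_pk_p\delta_p$, with integers $k_p>0$ \cite{SY}.
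\end{itemize}

The next lemma is a form of the Ahlfors--Schwarz lemma; compare \cite{Wa}.

\begin{lem}\label{lip}
An equivariant harmonic map $u$ is tame if and only if $|du|$ is bounded.
\end{lem}
\begin{proof}
One direction follows from $|\Phi|\leq e(u)$. For the other, take a Euclidean unit disk in a lifted cusp, with centered coordinate $z$, on which $|\phi|\leq M$. The function $P=4(1-|z|^2)^{-2}$ satisfies $\Delta\log P=2P$, and $K/P$ attains its maximum inside the disk. At that point either $K=|\phi|\leq M$, or \eqref{bochner} gives $K-M\leq K-|\phi|^2/K\leq P$. So $K/P\leq1+M/4$ on the whole disk, and $K(0)\leq4+M$.
\end{proof}

\subsection{Busemann functions}
Let $\gamma\in G$ and $\lambda=\pm\ell(\gamma)$. There is a $C^2$ function $b$ on $X$ with
\begin{equation}\label{bus}
|db|\leq1,\qquad \Hess b\geq\nu-db^2\geq0,\qquad b\circ\gamma=b-\lambda .
\end{equation}
If $\gamma$ is hyperbolic, take a Busemann function $b=\lim_{t\to\infty}(d(\cdot,\alpha(t))-t)$, where $\alpha$ runs along the axis toward the attracting fixed point if $\lambda>0$ and toward the repelling one if $\lambda<0$. If $\gamma$ is parabolic, take a Busemann function of its fixed point. If $\gamma$ fixes $o\in X$, take $b=\log\cosh d(\cdot,o)$. In each case the middle inequality is the Hessian comparison theorem; see \cite{HI} for Busemann functions.

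\section{The renormalized energy and its derivative}
In this section we fix a hyperbolic metric $\mu$, a representation $\rho:\Gamma\to G$ and a twist parameter $\theta$. All maps are $\rho$-equivariant and locally Lipschitz.

\subsection{The functional}
Put $\lambda_j=\ell_j$ if $\theta_j\geq0$ and $\lambda_j=-\ell_j$ otherwise, and let $c_j=\lambda_j\theta_j\geq0$. Let $b_j$ be the function \eqref{bus} for $\rho(\zeta_j)$ and $\lambda_j$. We omit the index $j$ when working in one cusp. Having twist $\theta$ now means that $4\phi_\infty=(\lambda-ic)^2$ in every cusp.

Given a map $u$, write in each cusp
\[
v:=b\circ u=-\lambda x+m(y)+w(x,y),
\]
where $w$ is periodic in $x$ and $\oint w=0$. Averaging the coefficients of $u^*\nu$ gives
\begin{equation}\label{split}
\oint u^*\nu=(-\lambda\,dx+m'\,dy)^2+Q(y),\qquad Q=\oint\big(u^*\nu-dv^2+dw^2\big).
\end{equation}
The quadratic form $Q$ is non-negative because $|db|\leq1$. Let $q(y)$ be its trace, and define
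\[
E_R(u)=\int_{\Sigma_R}e(u)+\sum_j\Big(c_j\,m_j(R)+\tfrac12(c_j^2-\ell_j^2)R\Big).
\]
From \eqref{split} we obtain, almost everywhere,
\begin{equation}\label{mono}
\frac{d}{dR}E_R(u)=\frac12\sum_j\big(q_j+(m_j'+c_j)^2\big),\qquad \oint|u_y+c\nabla b|^2\leq q+(m'+c)^2 .
\end{equation}
So $E_R(u)$ increases to a limit $E(u)\in(-\infty,\infty]$, which we call the \emph{renormalized energy}.

\begin{lem}\label{cusp}
Let $u$ be harmonic.
\begin{enumerate}
\item If $u$ is tame, then in each cusp $\oint|u_x|^2\to\ell^2$ as $y\to\infty$, and $4\phi_\infty=(\lambda-ia)^2$ for some $a\in\R$.
\item The map $u$ has twist $\theta$ if and only if $E(u)<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
If $E(u)<\infty$, then by \eqref{split} and \eqref{mono} the energy of $u$ on $\{R\leq y\leq R+2\}$ is bounded independently of $R$, so $|du|$ is bounded by (H2). In view of Lemma \ref{lip}, we may therefore assume throughout that $|du|$ is bounded. Then $m'$, $w$ and $dw$ are bounded too.

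Since $u$ is harmonic, \eqref{bus} gives
\[
\Delta v\geq|du|^2-|dv|^2\geq0 .
\]
As $\oint\Delta v=m''$ and $m'$ is bounded, $\Delta v$ is integrable over the cusp and $m'$ has a limit $-a$. Also $\oint w\Delta w=\oint w\Delta v$, so integration by parts shows that $|dw|^2$ is integrable. Hence $q$ is integrable. The function $\oint|u_x|^2-\ell^2$ lies between $0$ and $q$, and it is convex by (H2), so it tends to $0$.

The $(2,0)$-part of \eqref{split} gives $|4\phi_\infty-(\lambda+im')^2|\leq q$. Taking $y\to\infty$ along a sequence on which $q\to0$, we get $4\phi_\infty=(\lambda-ia)^2$, which proves (1). Substituting this back, we find for large $y$ that
\[
q\geq|m'+a|\,|2\lambda+i(m'-a)|\geq(m'+a)^2 .
\]
So $m'+a$ is square integrable. By \eqref{mono}, $E(u)$ is finite exactly when $a=c$ in every cusp. This is equivalent to $(\lambda-ia)^2=(\lambda-ic)^2$, because $c=0$ whenever $\lambda=0$.
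\end{proof}

\subsection{Minimizers}
Regard $\xi\mapsto|du(\xi)|$ as a function on the unit tangent bundle $T^1\Sigma$. We give the fibers mass $1$, so that the energy of $u$ is the square of the $L^2$ norm of this function.

\begin{prop}\label{min}
Let $u_0$ be harmonic with twist $\theta$. For every map $u_1$,
\begin{equation}\label{convex}
E(u_1)-E(u_0)\geq N^2:=\int_{T^1\Sigma}\big(|du_1(\xi)|-|du_0(\xi)|\big)^2 .
\end{equation}
If $u_1\neq u_0$ is smooth and $E(u_1)=E(u_0)$, then $u_0$ maps into an invariant oriented geodesic and $u_1$ is a translate of $u_0$ along it.
\end{prop}
\begin{proof}
We may assume $E(u_1)<\infty$. Let $u_s$ be the geodesic homotopy, let $V=\partial_su_s|_{s=0}$, and let $N_R^2$ be the part of $N^2$ lying over $\Sigma_R$. By (H3), the convexity of $b_j$ and the sign of $c_j$,
\[
E_R(u_s)\leq(1-s)E_R(u_0)+sE_R(u_1)-s(1-s)N_R^2 .
\]
Differentiate at $s=0$. Since $u_0$ is harmonic, the derivative of the left side is a boundary term, and we get
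\[
E_R(u_1)-E_R(u_0)\geq N_R^2+\sum_j\oint_{y=R}\langle W_0,V\rangle,\qquad W_k:=\partial_yu_k+c\nabla b(u_k).
\]
By \eqref{mono}, $W_0$ and $W_1$ are square integrable over the cusps. The first variation formula for the distance $|V|=d(u_0,u_1)$ gives $\partial_y|V|\leq|W_0|+|W_1|$, because the slope of $b$ does not decrease along the geodesic from $u_0$ to $u_1$. Integrating in $y$, we get $\|V\|_{L^2(\partial\Sigma_R)}=O(\sqrt R)$. On the other hand $\liminf_{R\to\infty}\sqrt R\,\|W_0\|_{L^2(\partial\Sigma_R)}=0$, since $1/R$ is not integrable. So the boundary term tends to zero along a sequence, and \eqref{convex} follows.

If $E(u_1)=E(u_0)$, then $E(u_s)\leq E(u_0)$ for all $s\in[0,1]$, so $|du_s(\xi)|$ is independent of $s$ by \eqref{convex}. By (H3), $V$ is parallel along $u_0$, hence nowhere zero, and $du_0$ takes values in $\R V$. Thus the equivariant map $V:\tilde\Sigma\to TX$ has image in a single orbit of the geodesic flow, which is the last claim.
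\end{proof}

\begin{prop}\label{exist}
If $\rho$ is reductive, a harmonic map with twist $\theta$ exists if and only if $\theta$ is balanced.
\end{prop}
\begin{proof}
We first build a smooth map $\varphi$ with $E(\varphi)<\infty$. It is enough to define it in the cusps. If $\rho(\zeta)$ is hyperbolic, with unit speed axis $\alpha$ oriented by the translation, take $\varphi=\alpha(\ell(x+\theta y))$. If $\rho(\zeta)$ is elliptic, take a fixed point. If it is parabolic, take an equivariant curve in a horosphere and push it a distance $\log y$ toward the fixed point. Then $|d\varphi|=O(1/y)$ by \eqref{bus}, and we smooth $\varphi$ keeping this bound.

If $\rho$ is reducible, we take $\varphi$ and all the maps below with values in an invariant oriented geodesic. Translating such a map by $t$ changes $E_R$ by $-t\sum_j\theta_j\tau(\zeta_j)$. If $\theta$ is not balanced, then $E$ is unbounded below, and Proposition \ref{min} rules out a harmonic map with twist $\theta$.

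Now let $\theta$ be balanced. For each integer $k$, let $u_k$ be the harmonic map over $\Sigma_k$ with the boundary values of $\varphi$. By \eqref{mono} and (H1),
\begin{equation}\label{exh}
E_R(u_k)\leq E_k(u_k)\leq E_k(\varphi)\leq E(\varphi)\qquad\text{for }R\leq k .
\end{equation}
Fix $R\geq2$, a point $z_0$ lying over $\Sigma_1$, and $o=\varphi(z_0)$. For $k\geq R$ put $D_k^2=\int_{\Sigma_R}e(u_k)$. Below, $C$ denotes constants independent of $k$. By (H2), $|du_k|\leq CD_k$ on $\Sigma_1$. We claim that $d(o,u_k(z_0))\leq C(1+D_k)$.

If $\rho$ is reducible, translate $u_k$ so that $u_k(z_0)=o$; this preserves \eqref{exh}. If $\rho$ is irreducible, let $\delta(p)$ be the largest displacement of $p\in X$ under a finite generating set. The function $\delta$ is convex. It is proper, since a ray in a sublevel set would end at a fixed point of $\rho$. So it grows at least linearly, and the claim follows from $\delta(u_k(z_0))\leq CD_k$.

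For $u_k$ we now have $|m_j(1)|\leq C(1+D_k)$, and $|m_j(R)-m_j(1)|\leq CD_k$ by \eqref{split}. Hence \eqref{exh} gives $D_k^2\leq C(1+D_k)$, so $D_k$ is bounded. By (H2), a subsequence of $(u_k)$ converges to a harmonic map $u$. Then $E(u)\leq E(\varphi)$ by \eqref{exh}, and $u$ has twist $\theta$ by Lemma \ref{cusp}.
\end{proof}

\subsection{The derivative}
We now write $E_\mu$ for the renormalized energy of the metric $\mu$.

\begin{prop}\label{derivative}
Let $\mu_t$, $t\in\R^d$, be a smooth family of hyperbolic metrics that coincide on their cusps, with $\mu_0=\mu$. If $u_0$ is $\mu$-harmonic with twist $\theta$, then
\[
\inf E_{\mu_t}=E_{\mu_t}(u_0)+O(|t|^2).
\]
In particular $\inf E_{\mu_t}$ is differentiable at $0$, with derivative $-\int_\Sigma\langle\dot\mu,\Real\Phi(u_0)\rangle_\mu\,dA_\mu$.
\end{prop}
\begin{proof}
Only the energy over $\Sigma_1$ depends on $t$. So $E_{\mu_t}(u)=E_\mu(u)+\int_{\Sigma_1}\langle B_t,u^*\nu\rangle$, where the tensor $B_t=O(|t|)$ is independent of $u$. For any $u_1$ of finite renormalized energy, the Cauchy--Schwarz inequality gives
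\[
\int_{\Sigma_1}|u_1^*\nu-u_0^*\nu|\leq C\int_{T^1\Sigma_1}\big||du_1(\xi)|^2-|du_0(\xi)|^2\big|\leq CN(N+1),
\]
with $N$ as in \eqref{convex} and $C$ independent of $u_1$. Therefore, for small $t$,
\[
E_{\mu_t}(u_1)-E_{\mu_t}(u_0)\geq N^2-C|t|N(N+1)\geq-C'|t|^2 .
\]
The stated derivative is the usual variation of the energy of the fixed map $u_0$ with respect to the metric.
\end{proof}

\section{Fuchsian harmonic maps}

\begin{prop}\label{fuchs}
Let $h$ be a tame $\rho_1$-equivariant harmonic map.
\begin{enumerate}
\item The map $h$ is a diffeomorphism onto the interior of $\tilde\CC$. If $\rho_1(\zeta_j)$ is hyperbolic, the distance from $h(x,y)$ to its axis tends to $0$ uniformly as $y\to\infty$ in the $j$th cusp.
\item If $f$ is a $\rho_2$-equivariant harmonic map with $\Phi(f)=\Phi(h)$, then either $f^*\nu<h^*\sigma$ everywhere, or $f\circ h^{-1}$ is a totally geodesic isometric immersion.
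\end{enumerate}
\end{prop}
\begin{proof}
View $h$ as a map from $\Sigma$ to $S=\HH/\rho_1(\Gamma)$, oriented by the marking. By Lemma \ref{cusp}, the image of the $j$th boundary curve of $\Sigma_R$ has length $\ell_j+o(1)$ as $R\to\infty$. So $\rho_1(\zeta_j)$ moves each point $h(x,R)$ by at most $\ell_j+o(1)$. This forces $h(x,R)$ toward the axis if $\ell_j>0$, and arbitrarily deep into the cusp if $\ell_j=0$.

Extend $h|_{\Sigma_R}$ by the cylinders swept out by the perpendiculars to the axes, or by the rays into the cusps. The extended map wraps once around each boundary component and each cusp of $\CC$. It therefore has degree $1$ over the interior of $\CC$ and degree $0$ over $S\setminus\CC$. The cylinders have area $o(1)$, and they eventually avoid any given point of $S\setminus\partial\CC$. Since $\Area(\CC)=-2\pi\chi(\Sigma)$, we get
\begin{equation}\label{area}
\int_{\Sigma_R}J\longrightarrow-2\pi\chi(\Sigma)>0,\qquad\int_{\Sigma_R}(J+\kappa)\longrightarrow0 .
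\end{equation}

This has the following consequence.
\begin{itemize}
\item[$(*)$] \emph{If a locally integrable function $\psi$ on $\Sigma$ is bounded above and $\omega=\Delta\psi-2(J+\kappa)$ is a non-negative measure, then $\omega=0$.}
\end{itemize}
Indeed, Green's formula and \eqref{area} give $\frac d{dR}\int_{\partial\Sigma_R}\psi=\omega(\Sigma_R)+o(1)$ for almost every $R$. If $\omega\neq0$, then $\int_{\partial\Sigma_R}\psi\to+\infty$, which is impossible.

The function $H$ is bounded by Lemma \ref{lip}, and $H\not\equiv0$ by \eqref{area}. Applying $(*)$ to $\log H$ and using (H5), we see that $H$ has no zeros.

Next let $K\geq0$ be any bounded continuous function that, near each point where $K\geq H$, is smooth and satisfies \eqref{bochner}. Near such points,
\[
\Delta\log(K/H)\geq2(K-H)\Big(1+\frac{|\Phi|^2}{KH}\Big).
\]
So $\log^+(K/H)$ is subharmonic on $\Sigma$, and strictly so where $K>H$. Applying $(*)$ to $\log\max(H,K)=\log H+\log^+(K/H)$ gives $K\leq H$. By the strong maximum principle,
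\begin{equation}\label{dich}
K<H\text{ everywhere}\qquad\text{or}\qquad K\equiv H .
\end{equation}

First take $K=|\Phi|$, which satisfies \eqref{bochner} with equality away from its zeros. The case $|\Phi|\equiv H$ means $J\equiv0$, contrary to \eqref{area}. Hence $|\Phi|<H$, that is, $J>0$. By the degree count, each interior point of $\CC$ has exactly one preimage under $h$, and points outside $\CC$ have none. As the image of $h$ is open, this proves (1).

Now take $K=K(f)$, which is bounded by Lemma \ref{lip}. Where $K\geq H$ we have $K>|\Phi|$, so (H4) shows that \eqref{dich} applies. If $K<H$, then $e(f)<e(h)$, because $t+|\Phi|^2/t$ is increasing for $t\geq|\Phi|$. As the Hopf differentials agree, $f^*\nu<h^*\sigma$. If $K\equiv H$, then $f^*\nu=h^*\sigma$ and equality holds in \eqref{bochner}, so $f\circ h^{-1}$ is isometric and totally geodesic.
\end{proof}

\section{Existence and uniqueness of maximal surfaces}

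\subsection{From maximal surfaces to domination}\label{easy}
Let $(h,f)$ be a tame spacelike maximal immersion. Lemma \ref{cusp}(1), applied to $h$ and to $f$, shows that $\ell(\rho_1(\zeta_j))$ and $\ell(\rho_2(\zeta_j))$ both equal $|\Real\sqrt{4\phi_\infty}|$ in the $j$th cusp. When this number $\ell_j$ is positive, the lemma also gives $4\phi_\infty=\ell_j^2(1-i\theta_j)^2$ for a unique real $\theta_j$. This proves part (3) of Theorem A.

By Proposition \ref{fuchs}(1), $g=f\circ h^{-1}$ is a smooth equivariant map on the interior of $\tilde\CC$, and $g^*\nu<\sigma$. By convexity it extends to a $1$-Lipschitz map on $\tilde\CC$. Suppose $\ell_j>0$ and $p$ lies on the axis of $\rho_1(\zeta_j)$. Then $\rho_2(\zeta_j)$ moves $g(p)$ by at most $\ell_j$, so $g(p)$ lies on its axis. A $1$-Lipschitz map of $\R$ that commutes with a non-trivial translation is itself a translation. So $g$ is optimal, and $\rho_1$ almost strictly dominates $\rho_2$.

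\subsection{Existence of maximal surfaces}
Suppose that $\rho_1$ almost strictly dominates $\rho_2$, with optimal map $g$. By Proposition \ref{exist}, only balanced twists can occur. Fix a balanced $\theta$, noting that $\theta=0$ is always one.

Let $E^1$ and $E^2$ be the renormalized energies for $\rho_1$ and $\rho_2$, built from functions $b_j^1$ and $b_j^2$ chosen once and for all. When $\ell_j>0$, we define $b_j^1$ by a ray $\alpha$ in the axis and $b_j^2$ by the ray $g\circ\alpha$. Since $g$ is $1$-Lipschitz, we then have $b_j^2\circ g\leq b_j^1$ on $\tilde\CC$.

For a hyperbolic metric $\mu$, let $h$ and $f$ be harmonic maps with twist $\theta$ for $\rho_1$ and $\rho_2$, and set
\[
\E(\mu)=E^1(h)-E^2(f)=\min E^1_\mu-\min E^2_\mu .
\]
Translating a cusp coordinate adds the same constant to $E^1$ and $E^2$, so $\E$ is a well-defined function on $\T$. By (T1) and Proposition \ref{derivative}, it is differentiable, with
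\begin{equation}\label{dE}
d\E(\dot\mu)=-\int_\Sigma\langle\dot\mu,\Real(\Phi(h)-\Phi(f))\rangle_\mu\,dA_\mu .
\end{equation}

\begin{lem}\label{proper}
For each non-peripheral simple closed curve $\gamma$ there is a constant $C_\gamma>0$ such that $\ell_\mu(\gamma)\leq C_\gamma\,\E(\mu)$ for all $\mu$.
\end{lem}
\begin{proof}
By definition,
\begin{equation}\label{diff}
E^1_R(h)-E^2_R(g\circ h)=\int_{\Sigma_R}\big(e(h)-e(g\circ h)\big)+\sum_jc_j\oint_{y=R}(b_j^1-b_j^2\circ g)\circ h,
\end{equation}
and the integrands are non-negative in all terms that occur. Fix a compact annulus $A$ around $\gamma$ in the interior of $\CC$. The local Lipschitz constant of $g$ is upper semicontinuous, so on $A$ its square is at most $1-\epsilon$ for some $\epsilon>0$. As $f$ minimizes $E^2$,
\[
\E(\mu)\geq E^1(h)-E^2(g\circ h)\geq\epsilon\int_{h^{-1}(A)}e(h).
\]
Fix a smooth function $\psi$ on $A$ that equals $0$ on one boundary circle and $1$ on the other. Since $h$ is a diffeomorphism, $h^{-1}(A)$ is an annulus homotopic to $\gamma$. By (T3) and Dirichlet's principle,
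\[
\frac{\ell_\mu(\gamma)}\pi\leq\frac1{\operatorname{Mod}h^{-1}(A)}\leq\int_{h^{-1}(A)}|d(\psi\circ h)|^2\leq\frac{2\max|d\psi|_\sigma^2}{\epsilon}\,\E(\mu).\qedhere
\]
\end{proof}

By Lemma \ref{proper} and (T2), $\E$ has compact sublevel sets, so it attains its minimum at some $\mu$. The differentials $\Phi(h)$ and $\Phi(f)$ have the same residues, so their difference has at most simple poles. By \eqref{dE} and (T1), it vanishes.

It remains to exclude the second case of Proposition \ref{fuchs}(2). Take $\gamma\in\Gamma$ represented by a closed geodesic in the interior of $\CC$. That case would give $\ell(\rho_2(\gamma))=\ell(\rho_1(\gamma))$, whereas the map $g$ shows that $\ell(\rho_2(\gamma))<\ell(\rho_1(\gamma))$. So $(h,f)$ is a spacelike maximal immersion with twist $\theta$. This completes the proof of the equivalence in Theorem A and of part (1).

\subsection{Uniqueness}
For $k=1,2$, let $(h_k,f_k)$ be a spacelike maximal immersion with twist $\theta$ for a metric $\mu_k$. Let $g_k=f_k\circ h_k^{-1}$ be the optimal map from Section \ref{easy}. When $\ell_j>0$, the Lipschitz function $b_j^1-b_j^2\circ g_k$ has a constant value $t_{jk}$ on the axis of $\rho_1(\zeta_j)$. Define the finite number
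\[
\mathcal A_k=\Area(\CC,\sigma-g_k^*\nu)+\sum_{\ell_j>0}c_jt_{jk}.
\]

Apply the identity \eqref{diff} with $h=h_1$ and $g=g_k$, and let $R\to\infty$. By Proposition \ref{fuchs}(1), the boundary terms converge to $\sum c_jt_{jk}$. The function $e(h_1)-e(g_k\circ h_1)$ is half the trace of the metric $h_1^*(\sigma-g_k^*\nu)$. It is therefore at least the area density of that metric, with equality exactly where the metric is conformal to $\mu_1$. For $k=1$ equality holds everywhere. Since $f_1$ minimizes $E^2_{\mu_1}$,
\[
\mathcal A_2\leq E^1_{\mu_1}(h_1)-E^2_{\mu_1}(g_2\circ h_1)\leq E^1_{\mu_1}(h_1)-E^2_{\mu_1}(f_1)=\mathcal A_1 .
\]
By symmetry, both inequalities are equalities.

The first equality says that $h_1^*(\sigma-g_2^*\nu)$ is conformal to $\mu_1$. As $h_2^*(\sigma-g_2^*\nu)$ is conformal to $\mu_2$, the diffeomorphism $\Psi=h_2^{-1}\circ h_1$ is conformal. It commutes with $\Gamma$, so it descends to an isometry $(\Sigma,\mu_1)\to(\Sigma,\mu_2)$ isotopic to the identity. By the second equality and Proposition \ref{min}, the map $f_2\circ\Psi=g_2\circ h_1$ equals $f_1$ or is a translate of $f_1$ along an invariant oriented geodesic. Conversely, such a translation does not change $f_1^*\nu$, so it always gives another solution. This proves part (2), and with it Theorem A. \qed

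\subsection{Two examples}\label{examples}
We finish by justifying Remark \ref{provisos}. Let $\Sigma$ be the thrice-punctured sphere. On it, a holomorphic quadratic differential with at most double poles is determined by its residues.

\emph{Unbalanced twists.} Let $\rho_1$ have boundary lengths $(1,1,2)$, and let $\rho_2$ translate a geodesic with $(\tau(\zeta_j))_j=(1,1,-2)$. The harmonic maps $h$ and $f$ with twist $0$ have the same Hopf differential, and $f$ has rank at most one. So $(h,f)$ is spacelike by Proposition \ref{fuchs}, and $\rho_1$ almost strictly dominates $\rho_2$. However, by Proposition \ref{exist}, only twists with $\theta_1+\theta_2=2\theta_3$ occur.

\emph{Double poles at cusps.} Let $\rho_1$ have three cusps, and let $\rho_2$ be the same representation acting on $X=(\HH,\sigma/4)$. The identity is an optimal map, $\rho_2$ is irreducible, and the only twist parameter is $0$. Given $c>0$, define $E$ for $\rho_1$ using $\lambda_j=0$ and $c_j=c$. In suitable upper half-plane coordinates on the target, the map $\varphi=x+ie^{cy}$ has finite $E$ in each cusp. The proofs of Proposition \ref{exist} and Lemma \ref{cusp} then give a tame harmonic map $h_c$ to $(\HH,\sigma)$ with $4\phi_\infty=-c^2$ in every cusp.

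Regarded as a map to $X$, the map $h_{2c}$ has the same Hopf differential as $h_c$. The translation lengths of $\rho_2$ are half those of $\rho_1$, so $(h_c,h_{2c})$ is spacelike by Proposition \ref{fuchs}. We obtain a one-parameter family of distinct tame spacelike maximal immersions, none of which has a twist. The parameter $c$ plays the role of a weight in Simpson's theory of filtered local systems \cite{Si}.

\begin{thebibliography}{Sam}
\bibitem[Co]{Co} K. Corlette, \emph{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. 135 (1992), 165--182.
\bibitem[DM]{DM} G. Daskalopoulos and C. Mese, \emph{Infinite energy harmonic maps from Riemann surfaces to CAT(0) spaces}, arXiv:2210.11434.
\bibitem[DT]{DT} B. Deroin and N. Tholozan, \emph{Dominating surface group representations by Fuchsian ones}, Int. Math. Res. Not. (2016), 4145--4166. Numbering as in arXiv:1311.2919.
\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
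\bibitem[GK]{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017), 693--840.
\bibitem[Ha]{Ha} R. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. 471, Springer, 1975.
\bibitem[HI]{HI} E. Heintze and H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977), 481--491.
\bibitem[Hu]{Hu} J. H. Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, Vol. 1, Matrix Editions, 2006.
\bibitem[Ka]{Ka} F. Kassel, \emph{Quotients compacts d'espaces homog\`enes r\'eels ou $p$-adiques}, PhD thesis, Universit\'e Paris-Sud, 2009.
\bibitem[KS]{KS} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993), 561--659.
\bibitem[KR]{KR} R. Kulkarni and F. Raymond, \emph{3-dimensional Lorentz space-forms and Seifert fiber spaces}, J. Differential Geom. 21 (1985), 231--268.
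\bibitem[La]{La} F. Labourie, \emph{Existence d'applications harmoniques tordues \`a valeurs dans les vari\'et\'es \`a courbure n\'egative}, Proc. Amer. Math. Soc. 111 (1991), 877--882.
\bibitem[Lo]{Lo} J. Lohkamp, \emph{Harmonic diffeomorphisms and Teichm\"uller theory}, Manuscripta Math. 71 (1991), 339--360.
\bibitem[S1]{S1} N. Sagman, \emph{Infinite energy equivariant harmonic maps, domination, and anti-de Sitter 3-manifolds}, J. Differential Geom. 124 (2023). arXiv:1911.06937.
\bibitem[S2]{S2} N. Sagman, \emph{Almost strict domination and anti-de Sitter 3-manifolds}, J. Topol. 17 (2024). Numbering as in arXiv:2105.12886.
\bibitem[Sa]{Sa} F. Salein, \emph{Vari\'et\'es anti-de Sitter de dimension 3 exotiques}, Ann. Inst. Fourier 50 (2000), 257--284.
\bibitem[Sam]{Sam} J. H. Sampson, \emph{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 211--228.
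\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{On univalent harmonic maps between surfaces}, Invent. Math. 44 (1978), 265--278.
\bibitem[SY2]{SY2} R. Schoen and S.-T. Yau, \emph{Lectures on harmonic maps}, International Press, 1997.
\bibitem[Si]{Si} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.
\bibitem[T]{T} N. Tholozan, \emph{Dominating surface group representations and deforming closed anti-de Sitter 3-manifolds}, Geom. Topol. 21 (2017), 193--214.
\bibitem[Wa]{Wa} T. Y.-H. Wan, \emph{Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space}, J. Differential Geom. 35 (1992), 643--657.
\bibitem[We]{We} G. Weinstein, \emph{On the Dirichlet problem for harmonic maps with prescribed singularities}, Duke Math. J. 77 (1995), 135--165.
\bibitem[Wo]{Wo} M. Wolf, \emph{Infinite energy harmonic maps and degeneration of hyperbolic surfaces in moduli space}, J. Differential Geom. 33 (1991), 487--539.
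\end{thebibliography}

\end{document}
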